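\documentclass[11pt]{amsart}
\usepackage{amssymb,url}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\NE}{\mathcal N^+}
\newcommand{\hspec}{h^\perp_{\mathrm{spec}}}
\newcommand{\hexp}{h^\perp_{\mathrm{exp}^+}}

\title[A short proof of the Climenhaga--Thompson criterion]
{A short proof of the Climenhaga--Thompson criterion for intrinsic ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Climenhaga and Thompson proved that a continuous map of a compact metric space
has a unique measure of maximal entropy if the obstructions to specification at
scale $\eps$, and to positive expansivity at scale $28\eps$, have less than full
entropy. We give a proof consisting of three short lemmas and one gluing of two
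orbit segments. It needs no Gibbs property, no proof of ergodicity, and no
specification below the given scale. It also lowers $28$ to $16$.
\end{abstract}

\maketitle

\section{The theorem}

Let $(X,d)$ be a compact metric space and $f\colon X\to X$ a continuous map. Put
$d_n(x,y)=\max_{0\le k<n}d(f^kx,f^ky)$, with $d_0=0$. A set is
\emph{$(n,r)$-separated} if its points are pairwise at $d_n$-distance at least
$r$. Let $\Lambda_n(Y,r)$ be the largest cardinality of an $(n,r)$-separated
subset of $Y\subset X$. By maximality, $Y$ can be covered by $\Lambda_n(Y,r)$
open $d_n$-balls of radius $r$. The topological entropy is
\[
h=\sup_{r>0}\ \limsup_{n\to\infty}\frac1n\log\Lambda_n(X,r).
\]
Measures are $f$-invariant Borel probability measures. A \emph{measure of
maximal entropy} (MME) is a measure $\mu$ with $h_\mu(f)=h$. The next two
definitions are those of \cite{CT14}.

\subsection*{Obstructions to expansivity}
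Let $\NE(r)$ be the set of $x\in X$ for which some $y\ne x$ satisfies
$d(f^kx,f^ky)<r$ for all $k\ge0$. It is the projection of a Borel subset of
$X\times X$, hence universally measurable. Put
\[
\hexp(f,r)=\sup\{h_\mu(f):\mu\text{ ergodic},\ \mu(\NE(r))>0\}.
\]

\subsection*{Obstructions to specification}
A pair $(x,n)$ stands for the orbit segment of length $n$ starting at $x$. For a
collection $\cD$ of such pairs, write $\cD_n=\{x:(x,n)\in\cD\}$. We say that
$\cD$ has \emph{specification at scale $\eps$} if there is an integer
$\tau\ge0$, the \emph{gap}, such that for all
$(x_1,n_1),\dots,(x_k,n_k)\in\cD$ some $z\in X$ satisfies
\[
d_{n_j}(f^{t_j}z,x_j)<\eps\quad(1\le j\le k),
\qquad\text{where } t_j=\sum_{i<j}(n_i+\tau).
\]
A \emph{decomposition} consists of three collections $\cP,\cG,\cS$ and, for every
$(x,n)$, a splitting $n=p+g+s$ into nonnegative integers with $x\in\cP_p$,
$f^px\in\cG_g$ and $f^{p+g}x\in\cS_s$. Let $\cG^M$ be the collection of those
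$(x,n)$ whose splitting has $p\le M$ and $s\le M$. Put
\[
\hspec(f,\eps)=\inf\ \limsup_{n\to\infty}\frac1n
\log\Lambda_n(\cP_n\cup\cS_n,3\eps),
\]
where the infimum is over all decompositions for which every $\cG^M$ has
specification at scale $\eps$.

\begin{maintheorem}
If $\hspec(f,\eps)<h$ and $\hexp(f,16\eps)<h$ for some $\eps>0$, then $f$ has
exactly one measure of maximal entropy.
\end{maintheorem}

Theorem~B of \cite{CT14} is the same statement with $28\eps$ in place of
$16\eps$. It follows because $\NE(16\eps)\subset\NE(28\eps)$. Theorem~A of
\cite{CT14} assumes that the limits of both obstruction entropies as $\eps\to0$
are less than $h$. It follows by taking $\eps$ small.

\section{Previous work, and what is new}

There are two established ways to deduce uniqueness from specification.

The first is Bowen's \cite{Bo}. One constructs an MME, proves a lower Gibbs bound
for it, proves a second such bound for pairs of orbit segments, deduces
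ergodicity, and finally excludes MMEs singular to it. This is the method of
\cite{CT14}. It is also the method of the extension to flows and potentials
\cite{CT16}, of the survey \cite{CT21}, and of the work of Pacifico, Yang and
Yang \cite{PYY}, who need specification only on $\cG$.

The second is to glue orbit segments typical for two different MMEs and obtain
too many orbits. This idea is due to Pavlov \cite{Pa16}, for subshifts and
measures with disjoint supports, and to Climenhaga \cite{Cl15}. Pavlov developed
it for expansive homeomorphisms \cite{Pa19} and for further classes of subshifts
\cite{Pa21}. Wang and Wu \cite{WW} extended it to flows with orbit
decompositions and controlled specification. The main difficulty is to
distinguish orbits that switch from one measure to the other at different times.
In \cite{Pa19} this is done by applying the maximal ergodic theorem, forwards and
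backwards in time, to two disjoint compact sets, and then shadowing at a scale
finer than the distance between them. Expansivity is what supplies specification
at that finer scale. As noted in \cite[\S2.3]{CT14}, this rescaling argument
fails under the hypotheses of the Theorem.

We follow the second strategy, and take from it the idea of summing over the
switching time. To my knowledge the following two steps are new. They make the
strategy work at one fixed scale, and they make it short.

\begin{enumerate}
\item \emph{A union bound locates the switch} (Section~\ref{s:unique}). We fix
the number $N$ of switching times first, and only then choose their spacing. The
first orbit segment then has to avoid one set of small measure at just $N$ times.
This replaces both the maximal ergodic theorem and the change of scale.
\item \emph{One recursion gives the counting bounds} (Lemma~\ref{l:upper}). We
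remove a single long prefix or suffix and use induction. No lower counting bound
and no comparison of entropies at different scales enters this step.
\end{enumerate}

Lemma~\ref{l:gen}, the existence argument and the estimate \eqref{e:good} are
standard. Lemma~\ref{l:lower} rests on the classical entropy estimate used in
\cite{Bo,CT14}. Describing good segments by the absence of bad prefixes and
suffixes is familiar from symbolic dynamics; see for example \cite{Cl25}.
Everything we need of this is proved below. The table compares the proof with the
arXiv version of \cite{CT14}.

\begin{center}
\small
\begin{tabular}{lll}
\hline
Step & In \cite{CT14} & Here\\
\hline
Generators and existence & Propositions 2.2, 2.3, Lemma 3.9 & Section \ref{s:exist}\\
Counting bounds & Lemmas 3.1--3.8 & Lemma \ref{l:upper}\\
Sets of large measure & Lemma 3.12 & Lemma \ref{l:lower}\\
Two Gibbs bounds & Lemmas 3.10, 3.11 & not needed\\
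Ergodicity of a constructed MME & Proposition 3.13 & not needed\\
Approximation by adapted partitions & Lemma 3.14 & not needed\\
Final contradiction & \S3.8 & Section \ref{s:unique}\\
\hline
\end{tabular}
\end{center}

\subsection*{Facts used without proof}
Besides elementary measure theory and the basic properties of the entropy
$H_\mu(\xi)$ of a finite partition, we use only these textbook results \cite{Wa}.
\begin{itemize}
\item \emph{Variational principle.} $h$ is the supremum of $h_\mu(f)$ over
ergodic $\mu$.
\item \emph{Ergodic decomposition.} The entropy of a measure is the average of
the entropies of its ergodic components. Distinct ergodic measures are mutually
singular.
\item \emph{Kolmogorov--Sinai theorem.} If $\xi$ is a finite Borel partition and
the partitions $f^{-nk}\xi$, $k\ge0$, together separate the points of a Borel set
of full $\mu$-measure, then $\xi$ is a one-sided generator for $f^n$, and
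$nh_\mu(f)=h_\mu(f^n)=h_\mu(f^n,\xi)\le H_\mu(\xi)$.
\end{itemize}

From now on we assume the hypotheses of the Theorem.

\section{Existence}\label{s:exist}

Call $\mu$ \emph{almost expansive} if $\mu(\NE(16\eps))=0$. Every ergodic measure
with entropy greater than $\hexp(f,16\eps)$ is almost expansive. In particular,
every ergodic MME is.

\begin{lemma}\label{l:gen}
Let $\mu$ be almost expansive and $n\ge1$. If each element of a finite Borel
partition $\xi$ lies in an open $d_n$-ball of radius $8\eps$, then
$nh_\mu(f)\le H_\mu(\xi)$.
\end{lemma}

\begin{proof}
If no $f^{-nk}\xi$ separates two distinct points $x$ and $y$, then
$d(f^ix,f^iy)<16\eps$ for all $i\ge0$, so both points lie in the null set
$\NE(16\eps)$. Apply the Kolmogorov--Sinai theorem.
\end{proof}

By the variational principle there are almost expansive measures $\mu_k$ with
$h_{\mu_k}(f)\to h$. We may assume that $\mu_k\to\mu$ in the weak$^*$ topology.
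Take a finite Borel partition $\xi$ into sets of diameter less than $8\eps$ with
$\mu$-null boundaries. The elements of $\xi^n=\bigvee_{i=0}^{n-1}f^{-i}\xi$ also
have $\mu$-null boundaries, and their $d_n$-diameters are less than $8\eps$. By
Lemma~\ref{l:gen},
\[
nh\le\lim_{k\to\infty}H_{\mu_k}(\xi^n)=H_\mu(\xi^n)\qquad\text{for all }n\ge1.
\]
Hence $h<\infty$ and $h\le h_\mu(f,\xi)\le h_\mu(f)$, so $\mu$ is an MME.

Almost every ergodic component of an MME is an MME. It therefore remains to show
that there cannot be two distinct ergodic MMEs.

\section{Counting}

Since $\hspec(f,\eps)<h$, we can fix a decomposition in which each $\cG^M$ has
specification at scale $\eps$, with gap $\tau_M$, and
\begin{equation}\label{e:gap}
\sum_{k\ge1}e^{-kh}\Lambda_k(\cP_k\cup\cS_k,3\eps)<\infty .
\end{equation}
Call a set \emph{$n$-small} if any two of its points are at $d_n$-distance less
than $6\eps$. For an arbitrary set $Y\subset X$ define
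\[
m_n(Y)=e^{-nh}\cdot(\text{least number of $n$-small sets that cover }Y).
\]
Then $m_0(X)=1$, and each $m_n$ is monotone and subadditive on sets. Moreover
\begin{gather}
\Lambda_n(Y,6\eps)\le e^{nh}m_n(Y)\le\Lambda_n(Y,3\eps),\label{e:compare}\\
m_{k+l}(Y\cap f^{-k}Z)\le m_k(Y)\,m_l(Z).\label{e:product}
\end{gather}
For \eqref{e:compare}, an $n$-small set contains at most one point of an
$(n,6\eps)$-separated set, and an open $d_n$-ball of radius $3\eps$ is $n$-small.
For \eqref{e:product}, if $V$ is $k$-small and $W$ is $l$-small, then
$V\cap f^{-k}W$ is $(k+l)$-small.

\begin{lemma}\label{l:upper}
We have $C:=\sup_{n\ge0} m_n(X)<\infty$, and
$\sup_{n\ge1} m_n(X\setminus\cG^M_n)\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Let $n\ge1$, and let $E\subset\cG^M_n$ be $(n,3\eps)$-separated. Apply
specification to each $k$-tuple of points of $E$. Different tuples give points at
$d_{k(n+\tau_M)}$-distance more than $3\eps-2\eps$, so
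$|E|^k\le\Lambda_{k(n+\tau_M)}(X,\eps)$. Taking $k$th roots and letting
$k\to\infty$ gives $|E|\le e^{(n+\tau_M)h}$. By \eqref{e:compare},
\begin{equation}\label{e:good}
m_n(\cG^M_n)\le e^{\tau_Mh}.
\end{equation}

If $x\notin\cG^M_n$, then $x\in\cP_k$ or $f^{n-k}x\in\cS_k$ for some $k$ with
$M<k\le n$. So subadditivity and \eqref{e:product} give
\begin{equation}\label{e:bad}
m_n(X\setminus\cG^M_n)\le\delta_M\max_{0\le l<n}m_l(X),
\qquad\text{where }\delta_M=\sum_{k>M}\bigl(m_k(\cP_k)+m_k(\cS_k)\bigr).
\end{equation}
By \eqref{e:gap} and \eqref{e:compare}, $\delta_M\to0$. Take $M_0$ with
$\delta_{M_0}\le\frac12$ and put $B=e^{\tau_{M_0}h}\ge1$. Adding \eqref{e:good}
and \eqref{e:bad} gives
\[
m_n(X)\le B+\tfrac12\max_{0\le l<n}m_l(X).
\]
Since $m_0(X)=1$, induction gives $m_n(X)\le2B$ for all $n$. Thus $C<\infty$, and
\eqref{e:bad} now gives $m_n(X\setminus\cG^M_n)\le C\delta_M$ for all $M$ and
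$n$.
\end{proof}

\begin{lemma}\label{l:lower}
There are $M$ and $c>0$ such that, for every ergodic MME $\mu$, every Borel set
$A$ with $\mu(A)\ge\frac12$, and every $n\ge1$,
\[
\Lambda_n(A\cap\cG^M_n,8\eps)\ge c\,e^{nh}.
\]
\end{lemma}

\begin{proof}
Put $c=1/(8C)$. By Lemma~\ref{l:upper}, choose $M$ with
$m_n(X\setminus\cG^M_n)\le c$ for all $n\ge1$.

Let $a=\Lambda_n(A,8\eps)$ and $b=\Lambda_n(X,8\eps)$. Then
$1\le a\le b\le Ce^{nh}$ by \eqref{e:compare}. Cut $A$ into at most $a$ Borel
pieces and $X\setminus A$ into at most $b$ Borel pieces, each lying in an open
$d_n$-ball of radius $8\eps$. For the resulting partition $\xi$,
Lemma~\ref{l:gen} and conditioning on $\{A,X\setminus A\}$ give
\[
nh\le H_\mu(\xi)\le\log2+\mu(A)\log a+(1-\mu(A))\log b
\le\log2+\tfrac12\log(ab).
\]
The last step uses $a\le b$ and $\mu(A)\ge\frac12$. Hence
$a\ge e^{2nh}/(4b)\ge2c\,e^{nh}$. By \eqref{e:compare} and the choice of $M$, an
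$(n,8\eps)$-separated subset of $A$ of cardinality $a$ has at most $c\,e^{nh}$
points outside $\cG^M_n$. Discard those points.
\end{proof}

\section{Uniqueness}\label{s:unique}

Fix $C$, $M$ and $c$ from Lemmas~\ref{l:upper} and~\ref{l:lower}, and put
$\tau=\tau_M$. Suppose that $\mu\ne\nu$ are ergodic MMEs, and let $N$ be any
positive integer. We count orbits that follow $\mu$ and then, at one of $N$
possible times, switch to $\nu$.

\subsection*{Choice of sets}
Since $\mu\perp\nu$, there is a compact set $K$ with $\nu(K)\ge\frac12$ and
$\mu(K)=0$. The closed sets
\[
U_\ell=\{x\in X: d_\ell(x,y)\le8\eps\text{ for some }y\in K\}
\]
decrease as $\ell$ grows. If $x$ lies in all of them, then by compactness a
single $y\in K$ satisfies $d(f^kx,f^ky)\le8\eps$ for all $k\ge0$. So either
$x=y\in K$ or $x\in\NE(16\eps)$. Both sets are $\mu$-null, and therefore
$\mu(U_\ell)\to0$. Fix $\ell\ge1$ with $\mu(U_\ell)\le1/(2N)$, and put
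\[
L=\ell+\tau,\qquad n=(N+1)L,\qquad
A=X\setminus\bigcup_{i=1}^Nf^{-iL}U_\ell .
\]
Since $\mu$ is invariant, $\mu(A)\ge\frac12$.

\subsection*{Gluing}
For $1\le j\le N$ put $a_j=jL-\tau$ and $b_j=n-jL$. Both are at least $\ell$, and
$a_j+\tau+b_j=n$. Lemma~\ref{l:lower}, applied to $(\mu,A)$ and to $(\nu,K)$,
gives an $(a_j,8\eps)$-separated set $E_j\subset A\cap\cG^M_{a_j}$ and a
$(b_j,8\eps)$-separated set $F_j\subset K\cap\cG^M_{b_j}$ with
\begin{equation}\label{e:many}
|E_j|\,|F_j|\ge c^2e^{(n-\tau)h}.
\end{equation}
For each triple $(j,x,y)$ with $x\in E_j$ and $y\in F_j$, specification gives a
point $z=z(j,x,y)$ with
\[
d_{a_j}(z,x)<\eps\qquad\text{and}\qquad d_{b_j}(f^{jL}z,y)<\eps .
\]

\subsection*{Separation}
Let $z=z(i,x,y)$ and $z'=z(j,x',y')$ come from different triples, with $i\le j$.
We claim that $d_n(z,z')>6\eps$.

If $i=j$, then $d_{a_j}(x,x')\ge8\eps$ or $d_{b_j}(y,y')\ge8\eps$, and the claim
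follows from the triangle inequality.

If $i<j$, look at the times $iL,\dots,iL+\ell-1$. At these times $z$ already
follows $y$, because $\ell\le b_i$, while $z'$ still follows $x'$, because
$iL+\ell=(i+1)L-\tau\le a_j$. That is,
\[
d_\ell(f^{iL}z,y)<\eps\qquad\text{and}\qquad d_\ell(f^{iL}z',f^{iL}x')<\eps .
\]
Since $x'\in A$, we have $f^{iL}x'\notin U_\ell$. Since $y\in K$, this gives
$d_\ell(f^{iL}x',y)>8\eps$. Hence
$d_n(z,z')\ge d_\ell(f^{iL}z,f^{iL}z')>6\eps$, as claimed.

\subsection*{Conclusion}
By \eqref{e:many}, the claim, \eqref{e:compare} and Lemma~\ref{l:upper},
\[
Nc^2e^{(n-\tau)h}\le\sum_{j=1}^N|E_j|\,|F_j|\le\Lambda_n(X,6\eps)\le Ce^{nh}.
\]
Thus $N\le Cc^{-2}e^{\tau h}$. But $N$ was arbitrary, and $C$, $c$ and $\tau$
were fixed before it. This contradiction proves the Theorem.\qed

\end{document}
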